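\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Powers of commutator words]{Large odd powers of commutator words are not concise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group-word $w$ is concise if the verbal subgroup $w(G)$ is finite in every group $G$ in which $w$ takes finitely many values. We show that for every nontrivial commutator word $w$ and every sufficiently large odd $q$ the word $w^q$ is not concise (Theorem \ref{aa}). In particular, $[x,y]^q$ is not concise. If $w$ lies in the second derived subgroup of the free group, the same holds for the words of Engel type $[w^q,{}_my]$ (Theorem \ref{bb}). Thus the theorems of Acciarri and Shumyatsky and of Detomi, Morigi and Shumyatsky on conciseness of such words in residually finite groups do not extend to arbitrary groups. We also construct a word and a group in which the marginal subgroup has finite index while the verbal subgroup is infinite (Theorem \ref{cc}).
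\end{abstract}

\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_k)$ be a group-word, regarded as an element of a free group $F$. The values of $w$ in a group $G$ generate the verbal subgroup $w(G)$. The word is concise if, in every group $G$, finiteness of the set of values implies finiteness of $w(G)$. P.~Hall conjectured that all words have this property. Words outside $F'$ are concise \cite[Lemma 4.27]{Rob}, so the problem concerns commutator words, that is, elements of $F'$. Among these, the multilinear commutator words, obtained by nesting commutators in distinct variables, are concise by a theorem of J.\,C.\,R. Wilson \cite{jwilson}. Ivanov \cite{ivanov} refuted the conjecture by means of the word
$$[[x^{pn},y^{pn}]^n,y^{pn}]^n,$$
where $n$ is a large odd integer and $p$ is a large prime. The later examples in \cite{BKS,PS} also use specially designed words. For residually finite groups Hall's problem is open (see \cite{jaikin,Segal}).

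Several natural words are known to be concise in the class of residually finite groups. Write $[x,y]=x^{-1}y^{-1}xy$, and let $[x,{}_my]=[x,y,\dots,y]$, with $m$ copies of $y$, be the $m$th Engel word. Suppose that $w$ is a multilinear commutator word and $q$ is a prime power. Conciseness in residually finite groups was proved for $w^q$ by Acciarri and Shumyatsky \cite{AS1}, and for $[w^q,{}_my]$ by Detomi, Morigi and Shumyatsky \cite{DMS2}. The restriction on $q$ was removed in \cite{AS2}; see also \cite{GS,DMS1}. All these proofs rely on finite quotients. Whether such words are concise in the class of all groups has remained unknown (cf.\ the introduction of \cite{DMS1}), even in the case of $[x,y]^q$.

The main purpose of this article is to answer this question in the negative. In fact, the choice of the commutator word $w$ plays no role.

\begin{theorem}\label{aa}
Let $w$ be a nontrivial commutator word. There is an integer $N$ such that $w^q$ is not concise whenever the positive integer $q$ has an odd divisor $n\ge N$. A single $N$ serves for all multilinear commutator words in at least two variables and all Engel words.
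\end{theorem}

Hence, for a fixed nontrivial word $w$ and all large odd $q$, the word $w^q$ is concise if and only if $w\notin F'$. Our second result deals with words of Engel type. It applies, for example, to $w=[[x_1,x_2],[x_3,x_4]]$ and large primes $q$, and so residual finiteness cannot be omitted from \cite[Theorem 1.2]{DMS2}.

\begin{theorem}\label{bb}
Let $w=w(x_1,\dots,x_k)$ be a nontrivial word in $F''$. There is an integer $N$ such that $[w^q,{}_my]$ is not concise whenever $m\ge1$ and the positive integer $q$ has an odd divisor $n\ge N$.
\end{theorem}

Here $F''$ cannot be replaced by $F'$ (see Remark \ref{gamma}).

The marginal subgroup $w^*(G)$ consists of those $a\in G$ for which multiplying any argument of $w$ by $a$ never changes the value. A second conjecture of Hall, modelled on Schur's theorem, stated that if $w^*(G)$ has finite index, then $w(G)$ is finite of order dividing a power of that index \cite[Problem 2.45]{kourovka}. Kleiman \cite{kleiman} disproved the assertion about the order. Our construction shows that finiteness itself fails.

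\begin{theorem}\label{cc}
For every sufficiently large prime $p$ there exist a word $v=v(x,y)$ and a group $G$ such that $v$ takes exactly two values in $G$, the marginal subgroup $v^*(G)$ has index $p^2$, and $v(G)$ is infinite cyclic.
\end{theorem}

Our groups are not residually finite, and we do not settle Hall's problem for that class. A word with finitely many values in a residually finite group has marginal subgroup of finite index, and Theorem \ref{cc} shows that a positive solution would have to use more than this. We also leave open whether $[x,y]^q$ is concise when $q$ is a large power of $2$, and whether the Engel words themselves are concise.

The examples are built from central extensions of free Burnside groups. Prescribing the values of defining relators in a central extension is a device due to Adian \cite{adian}, and it underlies Ivanov's example as well (see \cite[\S\S31, 39]{ols}). What we need in addition is control over all the ways of writing an element as a product of a given number of commutators. For this we use the approximation of Burnside groups by hyperbolic groups due to Delzant and Gromov \cite{DG}, in the form given by Coulon \cite{coulon}. The use of surfaces and of shortest systems of cuts follows Olshanskii \cite{ols89,ols93}.

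\section{Preliminaries}

Throughout the paper $B(2,n)$ denotes the free Burnside group of rank $2$ and exponent $n$. A $\delta$-hyperbolic space is a geodesic metric space in which each side of a geodesic triangle lies in the $\delta$-neighbourhood of the other two. We write $|a-b|$ for the distance between $a$ and $b$. The stable translation length of an isometry $h$ is $\|h\|=\lim_{j\to\infty}|h^ja-a|/j$. It satisfies $|h^ja-a|\ge |j|\,\|h\|$ for every point $a$ and every integer $j$. For standard facts on hyperbolic spaces and groups we refer to \cite{BH}.

The following lemma is a qualitative form of a result of Olshanskii \cite[Lemma 25]{ols91} (see also \cite[Lemma 1.7]{ols93}). It is important that the constants do not depend on the number of sides.

\begin{lemma}\label{polygon}
For every $\delta>0$ there is $\rho>0$, and for every $\delta,D>0$ there is $\xi_0>0$, with the following property. Suppose that some sides of a geodesic $M$-gon in a $\delta$-hyperbolic space are marked, and that the marked sides have total length greater than $\xi_0M$. Then there exist a marked side $\sigma$, another side $\sigma'$ (marked or not), and points $y_1,y_2\in\sigma$ and $y_1',y_2'\in\sigma'$ such that
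$$|y_1-y_2|>D,\qquad |y_1-y_1'|\le\rho,\qquad |y_2-y_2'|\le\rho .$$
\end{lemma}

The next proposition collects what we need from the work of Delzant and Gromov \cite{DG} and Coulon \cite{coulon}.

\begin{proposition}\label{burnside}
There exist positive constants $\delta,\eps,L,n_0$ and a function $\Delta\colon\mathbb R_{+}\to\mathbb R_{+}$ such that for every odd $n\ge n_0$ the group $B(2,n)$ is the direct limit of a sequence of epimorphisms
$$\Gamma_0\to\Gamma_1\to\Gamma_2\to\cdots,$$
where $\Gamma_0$ is free of rank $2$ and each $\Gamma_k$ acts properly and cocompactly by isometries on a $\delta$-hyperbolic space $X_k$. Moreover, there are subsets $P_k\subseteq\Gamma_k$, closed under conjugation and inversion, such that:
\begin{enumerate}
\item Every virtually cyclic subgroup of $\Gamma_k$ is cyclic.
\item If $h\in P_k$, then $h$ is not a proper power, $\|h\|\ge\eps$, and $h$ moves some point of $X_k$ by at most $L$.
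\item If $h,h'\in P_k$ both move each of two points $a,b\in X_k$ by at most $R$, and $|a-b|>\Delta(R)$, then $\langle h,h'\rangle$ is cyclic.
\item The kernel of $\Gamma_k\to\Gamma_{k+1}$ is generated by $\{h^n\mid h\in P_k\}$.
\item Every element of finite order in $\Gamma_{k+1}$ is the image either of an element of finite order in $\Gamma_k$ or of a power of an element of $P_k$.
\end{enumerate}
\end{proposition}

This sequence is produced by the induction step in the proof of the main theorem of \cite{coulon} (see also \cite[Sections 5 and 6]{coulon2}). There $P_k$ is the set of hyperbolic elements which are not proper powers and whose translation length is at most a fixed multiple of $\delta$. The lower bound on stable translation lengths depends on an auxiliary integer $n_1$, and every odd $n\ge n_1$ is allowed. We fix $n_1$, so that $\eps$ is independent of $n$.

Property (3) restates the uniform bound on the invariant $A(\Gamma_k,X_k)$ of \cite{coulon}. This invariant measures the overlap of fixed neighbourhoods of the axes of two short elements generating a subgroup that is not virtually cyclic. To obtain (3), recall that a point moved by at most $R$ lies within $R/2+O(\delta)$ of the axis. Since axes are uniformly quasiconvex, enlarging the neighbourhoods by $r$ increases the diameter of the overlap by at most $2r+O(\delta)$. Property (5) expresses the fact that a finite subgroup of the small cancellation quotient either lifts or fixes a cone point, whose stabilizer is the image of $\langle h\rangle$ for some $h\in P_k$.

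The notation of Proposition \ref{burnside} will be kept for the rest of the paper.

\begin{lemma}\label{root}
Let $h\in P_k$ and $m\ge1$. The normalizer of $\langle h^m\rangle$ in $\Gamma_k$ is $\langle h\rangle$. In particular, $h$ is not conjugate to $h^{-1}$, and the element $h^m$ determines both $h$ and $m$.
\end{lemma}
\begin{proof}
In a hyperbolic group the normalizer of an infinite cyclic subgroup is virtually cyclic. By Proposition \ref{burnside}(1) this normalizer is cyclic. It contains $h$, which is not a proper power, so it is generated by $h$. The other assertions follow.
\end{proof}

For a prime $p$ and a positive integer $d$, consider the free associative algebra $\mathbb F_p\langle U,V\rangle$ modulo all monomials of degree greater than $d$. Let $Q(p,d)$ be the group of units generated by $1+U$ and $1+V$. It is a finite $p$-group, and its exponent divides every power of $p$ greater than $d$.

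\begin{lemma}\label{laws}
\begin{enumerate}
\item A given nontrivial word is not a law in $B(2,n)$ if $n$ is sufficiently large.
\item If $n\ge n_0$ is odd and $n>1$, then no multilinear commutator word and no Engel word is a law in $B(2,n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use the classical argument of Magnus. The word has a nontrivial value $u$ in the free group of rank $2$, say of length $d$. Write the exponents of the successive syllables of $u$ as $p^{s_i}e_i$ with $p\nmid e_i$. In the image of $u$ in $Q(p,d)$, the monomial whose syllables are the corresponding letters $U,V$ with exponents $p^{s_i}$ has degree at most $d$ and coefficient $\prod e_i\ne0$. So $u\neq1$ in $Q(p,d)$ for every prime $p$. If $n>d!$, then $n$ is divisible by a prime power $p^s>d$, and $Q(p,d)$ is a quotient of $B(2,n)$.

(2) A finite subgroup of $B(2,n)$, being finitely presented, lifts to some $\Gamma_k$ and so is cyclic. If $B(2,n)$ were soluble, it would be finite and hence cyclic, which is false. Since a multilinear commutator law implies solubility, no such law holds in $B(2,n)$.

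Now suppose that $[a,b,b]=1$ for some $a,b\in B(2,n)$. Then $\langle b,b^a\rangle$ is finite abelian, hence cyclic, and so $a$ normalizes $\langle b\rangle$. Thus $\langle a,b\rangle$ is finite, and $[a,b]=1$. An Engel law would therefore make $B(2,n)$ abelian.
\end{proof}

\section{Combinatorics of products of commutators}

In this section we fix an odd $n\ge n_0$ and an index $k$, and we write $\Gamma,X,P$ for $\Gamma_k,X_k,P_k$. None of the constants introduced below depends on $n$ or $k$.

For $h\in P$ choose a geodesic of length at most $L$ from some point $a$ to $ha$. Its translates under $\langle h\rangle$ form an $L$-Lipschitz path $Y_h\colon\mathbb R\to X$ such that $Y_h(t+1)=hY_h(t)$. We make this choice for one element in each conjugacy class and transport it to the conjugates. Since the centralizer of $h$ is $\langle h\rangle$, for every $x\in\Gamma$ the paths $xY_h$ and $Y_{xhx^{-1}}$ agree up to a shift of the parameter. Every point of $Y_h$ is moved by $h$ by at most $L$, and
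\begin{equation}\label{quasi}
\eps|s-t|-\eps-L\le |Y_h(s)-Y_h(t)|\le L|s-t|.
\end{equation}
By the stability of quasigeodesics, there is a constant $\mu$ such that each subpath of $Y_h$ is at Hausdorff distance at most $\mu$ from any geodesic with the same endpoints. We also fix a constant $K\ge1$ such that every finite group of isometries of a $\delta$-hyperbolic space has an orbit of diameter at most $K$ (see \cite[III.$\Gamma$.3.3]{BH}).

By a \emph{labelled polygon} we mean an oriented geodesic polygon in $X$ whose sides are divided into \emph{axial} and \emph{free} ones. Each axial side comes with a triple $(h,s,t)$, where $h\in P$ and $s\le t$, and it runs from $Y_h(s)$ to $Y_h(t)$. We call $h$ its label and $t-s$ its weight.

\begin{lemma}\label{shortcut}
There is a positive integer $\xi$ with the following property. Suppose that a labelled $M$-gon has total weight greater than $\xi M$ and that no two of its labels are mutually inverse. Then there exist an axial side $(h,s,t)$, a number $\tau\in[s,t]$ and a free side with endpoints $a,b$ such that
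\begin{equation}\label{shorter}
\max\{|a-Y_h(\tau)|,\ |b-Y_h(\tau)|\}<|a-b|-K.
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho$ be as in Lemma \ref{polygon}. Put $\kappa=(\rho+2\mu+\eps+L)/\eps$ and
$$D=\max\{\Delta(L+2\mu+2\rho),\ L\kappa+2\mu,\ 2(K+2\rho+2\delta+\mu)\}.$$
Let $\xi_0$ correspond to $D$ in Lemma \ref{polygon}, and choose $\xi$ so that $\eps\xi-\eps-L\ge\xi_0$. We use induction on $M$.

Suppose first that two axial sides $\sigma=(h,s,t)$ and $\sigma'=(h,s',t')$ have the same label and that the intervals $[s,t]$ and $[s',t']$ meet. Write the polygon as $\sigma A\sigma'A'$, where $A$ and $A'$ are sequences of sides. Close up $A$ with an axial side $(h,s',t)$, and close up $A'$ with an axial side $(h,s,t')$. The two new polygons together have $M$ sides and the same total weight as the original one. So one of them satisfies the hypothesis and has fewer than $M$ sides. Its free sides are among the original free sides, and both new intervals lie in $[s,t]\cup[s',t']$. The result follows by induction.

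We may therefore assume that sides with the same label have disjoint intervals. By (\ref{quasi}) the axial sides have total length greater than $\xi_0M$. Mark them, and let $\sigma=(h,s,t)$, $\sigma'$, $y_i$, $y_i'$ be given by Lemma \ref{polygon}.

Assume that $\sigma'=(h',s',t')$ is axial. For $i=1,2$ choose $\tau_i\in[s,t]$ and $\tau_i'\in[s',t']$ such that
$$|y_i-Y_h(\tau_i)|\le\mu,\qquad |y_i'-Y_{h'}(\tau_i')|\le\mu .$$
Both $h$ and $h'$ move $y_1$ and $y_2$ by at most $L+2\mu+2\rho$. By Proposition \ref{burnside}(3) they generate a cyclic group, so $h'=h^{\pm1}$. Inverse labels are excluded, and hence $h'=h$. Now (\ref{quasi}) gives $|\tau_i-\tau_i'|\le\kappa$. As the two intervals are disjoint, both $\tau_1$ and $\tau_2$ lie within $\kappa$ of the endpoint of $[s,t]$ nearest to $[s',t']$. Thus $|\tau_1-\tau_2|\le\kappa$ and $|y_1-y_2|\le L\kappa+2\mu\le D$, a contradiction.

So $\sigma'$ is a free side, say with endpoints $a,b$. Let $y'\in\sigma'$ be the midpoint between $y_1'$ and $y_2'$. Its distance from each of $a$ and $b$ exceeds
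$$D/2-\rho\ge K+\rho+2\delta+\mu .$$
Considering the quadrilateral with vertices $y_1,y_2,y_2',y_1'$, we see that $y'$ lies within $\rho+2\delta$ of $\sigma$. Hence it lies within $\rho+2\delta+\mu$ of $Y_h(\tau)$ for some $\tau\in[s,t]$. The triangle inequality now yields (\ref{shorter}).
\end{proof}

From now on $\xi$ is the constant of Lemma \ref{shortcut}. All surfaces are compact, connected and oriented, and boundary loops carry the induced orientation. Recall that the fundamental group of a surface of genus $g$ with $r+1$ boundary components has the presentation
\begin{equation}\label{surface}
\langle a_1,b_1,\dots,a_g,b_g,d_0,\dots,d_r\mid [a_1,b_1]\cdots[a_g,b_g]=d_0d_1\cdots d_r\rangle,
\end{equation}
where the $d_i$ represent the boundary loops, taken in any prescribed order.

\begin{lemma}\label{arc}
Let $S$ be a surface of genus $g$ with $r+1$ boundary components and let $\varphi\colon\pi_1(S)\to\Gamma$ be a homomorphism. Suppose that each boundary loop is mapped either to an element of finite order or to an element $h^m$ with $h\in P$ and $m\ge1$. Give the component weight $0$ in the first case and weight $m$ in the second, and assume that the total weight exceeds $4\xi(2g+r)$.

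Then two different boundary components are joined by a properly embedded arc $\alpha$ with the following property. If $d,d'$ are the boundary loops at the initial and terminal points of $\alpha$, and the initial point is taken as base point, then
$$\varphi(d)=h^m,\qquad \varphi(\alpha d'\alpha^{-1})=h^{-m'}$$
for some $h\in P$ and $m,m'\ge1$.
\end{lemma}
\begin{proof}
The total weight is positive, so $S$ is not a disc. Let $\widetilde S$ be its universal cover. We first define a $\varphi$-equivariant map $f\colon\partial\widetilde S\to X$. Over each boundary component of $S$ choose a boundary line $\ell$, and let $d_\ell$ be the positive generator of its stabilizer. If $\varphi(d_\ell)=h^m$ with $h\in P$ and $m\geq1$, identify the oriented line $\ell$ with $\mathbb R$ so that $d_\ell$ is the translation by $m$, and put $f=Y_h$ on $\ell$. If $\varphi(d_\ell)$ has finite order, map $\ell$ equivariantly, not necessarily continuously, to an orbit of $\langle\varphi(d_\ell)\rangle$ of diameter at most $K$. Extend $f$ by equivariance. Every line $\ell$ over a component of positive weight is then mapped along $Y_h$, where $h$ is the element of $P$ of which $\varphi(d_\ell)$ is a positive power.

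A \emph{cut system} is a family of $2g+r$ disjoint properly embedded arcs which cut $S$ into a disc. Define the length of an arc to be the distance between the images under $f$ of the endpoints of a lift. Choose a cut system whose total length exceeds the infimum over all cut systems by less than $1$.

Lift the resulting disc to a disc $T\subseteq\widetilde S$. Its boundary consists of $M=4(2g+r)$ segments, which are alternately lifts of the cuts and segments of $\partial\widetilde S$. Apply $f$ to their endpoints and join consecutive images by geodesics. We obtain a labelled $M$-gon whose axial sides correspond to the segments lying over components of positive weight. The images in $S$ of these segments subdivide those components. Therefore the polygon has the same total weight as $S$, and this exceeds $\xi M$.

Suppose that no two labels are mutually inverse, and apply Lemma \ref{shortcut}. The free side in (\ref{shorter}) is longer than $K$, so it corresponds to a lift $\beta\subseteq\partial T$ of one of the cuts. The point $Y_h(\tau)$ equals $f(u)$ for a point $u$ in a segment of $\partial T$ lying in $\partial\widetilde S$. Since the inequality (\ref{shorter}) is strict, we may take $u$ in the interior of that segment.

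Let $\beta'\subseteq\partial T$ be the other lift of the same cut. The point $u$ divides $\partial T\setminus\beta$ into two intervals. One of them contains $\beta'$; let $e$ be the endpoint of $\beta$ at which this interval ends. An arc across $T$ from $u$ to $e$ divides $T$ into two discs, one containing $\beta$ and the other containing $\beta'$. Gluing these discs along $\beta$ and $\beta'$ gives a disc again. Hence we obtain a new cut system on replacing the image of $\beta$ by the image of this arc. By (\ref{shorter}) the total length decreases by more than $K\ge1$, contrary to our choice.

Thus two axial sides have labels $h$ and $h^{-1}$. These elements are not conjugate, so the corresponding segments lie over different boundary components. Join interior points of the two segments by an arc across $T$. Its image in $S$ is the required arc $\alpha$.
\end{proof}

When $r=0$ no such arc can exist. This gives the following corollary, which is similar to the estimates of Calegari and Fujiwara \cite{CF}.

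\begin{corollary}\label{bound}
If $h\in P$ and $h^j$ is a product of $g$ commutators in $\Gamma$, then $|j|\le8\xi g$.
\end{corollary}

Now let $1\to Z\to\tG\to\Gamma\to1$ be a central extension. A choice of preimages $\tilde h\in\tG$ of the elements $h\in P$ will be called a \emph{system of lifts} if the map $h\mapsto\tilde h$ commutes with inversion and conjugation. Lemma \ref{root} shows that the lifts may be chosen arbitrarily on a set of representatives of $P$ modulo conjugation and inversion. Indeed, $h$ is not conjugate to $h^{-1}$, and any preimage of an element centralizing $h$ lies in the abelian group $\langle\tilde h\rangle Z$.

\begin{proposition}\label{reduction}
Let $g\ge0$ and $n>4\xi(2g+1)$. Given a system of lifts, let $R$ be the normal subgroup of $\tG$ generated by $\{\tilde h^n\mid h\in P\}$. Suppose that $c\in\tG$ is a product of $g$ commutators modulo $R$.
\begin{enumerate}
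\item If the image of $c$ in $\Gamma$ has finite order, then $c$ is a product of $g$ commutators in $\tG$. In particular, $R\cap Z=1$.
\item If the image of $c$ lies in $\langle h\rangle$ for some $h\in P$, then $c\tilde h^{nm}$ is a product of $g$ commutators in $\tG$ for some integer $m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $C=\{c\}$ in case (1) and $C=c\langle\tilde h^n\rangle$ in case (2). By hypothesis there is an equality
\begin{equation}\label{equation}
[a_1,b_1]\cdots[a_g,b_g]=c_0\,\tilde h_1^{nm_1}\cdots\tilde h_r^{nm_r}
\end{equation}
in $\tG$, where $c_0\in C$, $h_i\in P$ and $m_i\ge1$. Choose one with $r$ minimal. We need to show that $r=0$, so assume that $r\ge1$.

In view of (\ref{surface}), the equality (\ref{equation}) defines a homomorphism $\tilde\varphi\colon\pi_1(S)\to\tG$, where $S$ has genus $g$ and $r+1$ boundary components. Call the component corresponding to $c_0$ distinguished. For the induced homomorphism to $\Gamma$ the total weight is at least
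$$nr>4\xi(2g+1)r\ge4\xi(2g+r).$$
Cut $S$ along the arc $\alpha$ provided by Lemma \ref{arc}. Since $\alpha$ joins different components, we obtain a connected surface $S'$ of genus $g$ with $r$ boundary components. Its new boundary loop is $d\cdot\alpha d'\alpha^{-1}$, and the other boundary loops are unchanged.

If neither of the joined components is distinguished, then $\tilde\varphi(d)$ and $\tilde\varphi(\alpha d'\alpha^{-1})$ are both powers of $\tilde x^n$ for the same $x\in P$, and so is their product. Here we use Lemma \ref{root} and the definition of a system of lifts. If one of the components is distinguished, then the image of $c_0$ in $\Gamma$ has infinite order and we are in case (2). After a simultaneous conjugation, the two elements become $c_0$ and a power of $\tilde h^n$. Their product is therefore conjugate to an element of $C$.

In both cases one boundary loop of $S'$ is mapped to a conjugate of an element of $C$, and each of the other $r-1$ loops is mapped to a power of $\tilde x^n$ for some $x\in P$. Write the relation (\ref{surface}) for $S'$, apply $\tilde\varphi$, conjugate, and omit trivial factors on the right. This gives an equality of the form (\ref{equation}) with a smaller $r$, a contradiction.

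The assertion that $R\cap Z=1$ is the case $g=0$ of (1).
\end{proof}

\section{Proof of Theorem \ref{aa}}

Let $Z=\{z^t\mid t\in\mathbb Q\}$ be a multiplicative copy of the additive group of rationals. We call a function $\lambda\colon\bigsqcup_kP_k\to\mathbb Q$ \emph{admissible} if it is constant on conjugacy classes and $\lambda(h^{-1})=-\lambda(h)$ for all $h$. All three theorems will be deduced from the next proposition.

\begin{proposition}\label{extension}
For every $g\ge1$ there are integers $J=J(g)$ and $N(g)\geq n_0$ with the following property. Let $n\ge N(g)$ be odd and let $\lambda$ be admissible. Then there is a central extension
$$1\to Z\to G\to B(2,n)\to1$$
such that, whenever $c\ne1$ is a product of $g$ commutators in $G$, there exist $h\in\bigsqcup_kP_k$ and an integer $j$ with $0<|j|\le J$ for which $c$ and $h^j$ have the same image in $B(2,n)$ and
$$c^n=z^{j\lambda(h)}.$$
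\end{proposition}
\begin{proof}
Put $J=8\xi g$ and $g_1=2gJ$, and choose $N(g)\ge n_0$ greater than $4\xi(2g_1+1)$. We construct by induction central extensions $\tG_k$ of $\Gamma_k$ by $Z$ such that
\begin{itemize}
\item[($*$)] no nontrivial element of $Z$ is a product of $g_1$ commutators in $\tG_k$.
\end{itemize}
We start with $\tG_0=\Gamma_0\times Z$. Suppose that $\tG_k$ has been constructed.

Let $h\in P_k$. The preimage of $\langle h\rangle$ in $\tG_k$ is a torsion-free abelian group. Let $C_h$ be the set of its elements that are products of $g$ commutators in $\tG_k$. We claim that $h$ has a preimage $\hat h$ such that
\begin{equation}\label{canonical}
C_h\subseteq\{\hat h^j\mid |j|\le J\}.
\end{equation}
If $C_h=\{1\}$, any preimage will do. Otherwise take $1\ne c\in C_h$, with image $h^j$. Then $j\ne0$ by ($*$), and $|j|\le J$ by Corollary \ref{bound}. Since $Z$ is divisible, there is a preimage $\hat h$ of $h$ such that $\hat h^j=c$. Let $c'$ be any element of $C_h$, with image $h^{j'}$. Again $|j'|\le J$. The element $(c')^{j}c^{-j'}$ lies in $Z$ and is a product of at most $2gJ=g_1$ commutators, so it is trivial by ($*$). Thus $(c')^j=\hat h^{jj'}$, whence $c'=\hat h^{j'}$. This proves the claim.

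Condition (\ref{canonical}) is preserved by conjugation and inversion, so we can choose the elements $\hat h$ to form a system of lifts. As $\lambda$ is admissible, the elements
$$\tilde h=\hat h\,z^{-\lambda(h)/n}\qquad(h\in P_k)$$
also form a system of lifts. Let $R_k$ be the normal subgroup generated by their $n$th powers, and put $\tG_{k+1}=\tG_k/R_k$. By Proposition \ref{reduction}(1) we have $R_k\cap Z=1$. In view of Proposition \ref{burnside}(4), the group $\tG_{k+1}$ is a central extension of $\Gamma_{k+1}$ by $Z$. Applying Proposition \ref{reduction}(1) to elements of $Z$, with $g_1$ in place of $g$, we see that ($*$) holds in $\tG_{k+1}$. This completes the induction.

Let $G$ be the direct limit of the groups $\tG_k$. It is a central extension of $B(2,n)$ by $Z$, and in $G$ we have
\begin{equation}\label{value}
\hat h^n=z^{\lambda(h)}\qquad\text{for all }k\text{ and all }h\in P_k.
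\end{equation}

Let $c\neq1$ be a product of $g$ commutators in $G$. It has a preimage in $\tG_0$ which is a product of $g$ commutators. Since $B(2,n)$ is periodic, the image of this preimage in $\Gamma_l$ has finite order for large $l$. So there is a least $l$ such that $c$ has a preimage $c_l\in\tG_l$ which is a product of $g$ commutators and whose image $a$ in $\Gamma_l$ has finite order. By ($*$) we have $a\ne1$. Since $\Gamma_0$ is torsion-free, $l=k+1$ for some $k\ge0$.

By Proposition \ref{burnside}(5), the element $a$ has a preimage $a'\in\Gamma_k$ which either has finite order or lies in $\langle h\rangle$ for some $h\in P_k$. Multiplying a lift of $a'$ by a suitable element of $Z$, we obtain a preimage $c'\in\tG_k$ of $c_l$ lying over $a'$. It is a product of $g$ commutators modulo $R_k$. If $a'$ had finite order, Proposition \ref{reduction}(1) would contradict the minimality of $l$. Hence $a'\in\langle h\rangle$, and Proposition \ref{reduction}(2) shows that $c$ has a preimage in $C_h$. By (\ref{canonical}) this preimage is $\hat h^j$ with $0<|j|\le J$. The result now follows from (\ref{value}).
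\end{proof}

\begin{proof}[Proof of Theorem \ref{aa}]
Write $w$ as a product of $g$ commutators in the free group. By Lemma \ref{laws}(1) we can choose $N\ge N(g)$ so that $w$ is not a law in $B(2,n)$ for any $n\ge N$. Let $n\ge N$ be an odd divisor of $q$. No element of $P_k$ is conjugate to its inverse, so there is an admissible function $\lambda$ with values $\pm1$. Let $G$ be the corresponding group from Proposition \ref{extension}.

Every $w$-value $c$ in $G$ is a product of $g$ commutators. Hence either $c=1$, or $c^q=z^{jq/n}$ for some $j$ with $0<|j|\le J$. So $w^q$ takes at most $2J+1$ values in $G$. The second possibility does occur, because $w$ is not a law in $G/Z$. Therefore $w^q(G)$ is infinite cyclic, and $w^q$ is not concise.

If $w$ is a multilinear commutator word in at least two variables or an Engel word, we can take $g=1$ and, by Lemma \ref{laws}(2), $N=N(1)$.
\end{proof}

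\section{Proofs of Theorems \ref{bb} and \ref{cc}}

\begin{proof}[Proof of Theorem \ref{bb}]
Write $w=[u_1,u_1']\cdots[u_g,u_g']$, where all $u_i,u_i'$ lie in $F'$. For this $g$, choose $N$, $n$ and $G$ as in the proof of Theorem \ref{aa}. Consider the wreath product
$$W=(G\times G)\rtimes\langle t\rangle,$$
where $t$ is an involution interchanging the factors. The subgroup $A=Z\times Z$ is normal in $W$ and is centralized by $G\times G$.

Since $W'\le G\times G$, every $w$-value in $W$ has the form $(c_1,c_2)$, where $c_1$ and $c_2$ are products of $g$ commutators in $G$. By Proposition \ref{extension} the values of $w^q$ in $W$ form a finite subset of $A$. Every element of $W$ acts on $A$ either trivially or as $t$. Hence $[w^q,{}_my]$ takes only finitely many values in $W$.

On the other hand, $w^q$ has a value $(a,1)$ with $1\ne a\in Z$. We have
$$[(a,1),{}_mt]=(a^{-1},a)^{(-2)^{m-1}},$$
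and this element has infinite order. So the verbal subgroup is infinite.
\end{proof}

\begin{remark}\label{gamma}
The word $v=[[x_1,\dots,x_k]^q,y]$ is concise for all $k,q\ge1$. Indeed, suppose that it takes finitely many values in a group $H$. Then $C_H(v(H))$ has finite index and $v(H)'$ is finite by Schur's theorem. Factoring out a finite normal subgroup, we may assume that $v(H)$ is free abelian of finite rank. For $a\in v(H)$ and $t\in H$ all the elements $[a,{}_kt]^{iq}$ are $v$-values, so $[a,{}_kt]=1$. Thus $t$ induces a unipotent automorphism of finite order on $v(H)$, and it follows that $v(H)$ is central. Replacing $y$ by $y^i$ now raises a $v$-value to its $i$th power, whence $v(H)=1$.
\end{remark}

For the last theorem we use the freedom in the choice of $\lambda$.

\begin{proof}[Proof of Theorem \ref{cc}]
Let $J=J(1)$ and let $p>2J$ be a prime. Note that $p\ge5$. Consider the word
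$$u(x,y)=\bigl[\,[[x,y,x],[x,y,y]],{}_{p-4}\,[x,y]\,\bigr].$$
It is a commutator of weight $2p-2$. Let $E$ be the Lie element of $\mathbb F_p\langle U,V\rangle$ obtained from $U,V$ by the same bracketing. Order the monomials of each degree lexicographically, with $U<V$. The least monomial of $E$ is $U^2VUV^2(UV)^{p-4}$, with coefficient $\pm1$. So $E\ne0$, and
$$e=u(1+U,1+V)=1+E$$
is a central element of order $p$ in $Q=Q(p,2p-2)$.

Taking linear parts defines an epimorphism $Q\to\mathbb F_p^2$. Let $a,b\in Q$, and let $\omega$ be the determinant of their linear parts. Substituting these linear parts for $U,V$ multiplies $[U,V]$ by $\omega$ and $[[U,V,U],[U,V,V]]$ by $\omega^3$. Hence $u(a,b)=1+\omega^{p-1}E$. In other words, $u(a,b)=e$ if the images of $a$ and $b$ generate $\mathbb F_p^2$, and $u(a,b)=1$ otherwise.

Choose a power $n\ge N(1)$ of $p$ divisible by the exponent of $Q$, and put $v=u^n$. Let $\theta\colon B(2,n)\to Q$ be the natural epimorphism. We use the same letter for its composites with the maps onto $B(2,n)$. For $h\in\bigsqcup_kP_k$ define
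$$\lambda(h)=\begin{cases}1/j&\text{if $\theta(h)^j=e$ for some $j$ with $0<|j|\le J$,}\\ 0&\text{otherwise.}\end{cases}$$
In the first case $p\nmid j$, so $\theta(h)$ has order $p$, and $j$ is unique because $p>2J$. Clearly $\lambda(h^{-1})=-\lambda(h)$. Since $e$ is central, $\lambda$ is admissible. Let $G$ be the group given by Proposition \ref{extension} for $g=1$ and this $\lambda$.

Take $a,b\in G$. The element $c=u(a,b)$ is a commutator. If $c\ne1$, let $h$ and $j$ be as in Proposition \ref{extension}, so that $\theta(c)=\theta(h)^j$ and $c^n=z^{j\lambda(h)}$.

Suppose that the images of $a$ and $b$ generate $\mathbb F_p^2$. Then $\theta(c)=e$, so $c\ne1$ and $\lambda(h)=1/j$. Hence $v(a,b)=z$. Now suppose that they do not generate $\mathbb F_p^2$. Then $\theta(c)=1$. Either $c=1$, or $\theta(h)^j=1$, in which case $\theta(h)=1$ and $\lambda(h)=0$. In both cases $v(a,b)=1$.

Thus $v$ takes exactly the two values $1$ and $z$ in $G$, and $v(G)=\langle z\rangle$ is infinite cyclic. The value $v(a,b)$ depends only on the images of $a$ and $b$ in $\mathbb F_p^2$, so the kernel of $G\to\mathbb F_p^2$ is contained in $v^*(G)$. If $a$ lies outside this kernel, then $v(a,b)\ne v(1,b)$ for a suitable $b$, and so $a\notin v^*(G)$. Therefore $v^*(G)$ has index $p^2$, as required.
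\end{proof}

\end{document}
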